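\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\d}{{\rm d}}

\begin{document}
\begin{center}
{\Large \bf Tensor squares and tensor roots\\ of factors of type III}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The flow of weights of a type III factor isomorphic to its tensor square
is shown to have pure point spectrum.
This removes the hypothesis on the flip from a theorem of Giordano and Skandalis,
and determines all injective factors isomorphic to their tensor squares.
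An infinitely divisible injective factor which is not ITPFI is also constructed.
In particular, an infinitely divisible ergodic flow need not be a Poisson flow.
\end{abstract}

\noindent
{\footnotesize Keywords and phrases: Flow of weights, joint flow, pure point spectrum,
infinite divisibility, tail boundary.}\\
{\footnotesize AMS 2020 subject classifications:
Primary 46L36; secondary 37A40; 60J50; 60B15.}

\section{Introduction}

Let $M$ be a factor. All factors in this paper have separable predual.
We consider the equations
\begin{align}
M\otimes M\cong M
\qquad\text{and}\qquad
N^{\otimes L}\cong M .
\label{eq: intro}
\end{align}
The factor $M$ is called {\em infinitely divisible}
if the second equation has a solution $N$ for every $L\ge2$.
The flow of weights turns the tensor product of factors
into an operation on ergodic flows, the {\em joint flow},
which resembles the convolution of probability laws.
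On a compact group, the idempotent laws are the Haar measures of closed subgroups,
and the basic infinitely divisible laws are the compound Poisson ones.
A flow of weights, however, carries only a measure class,
and it need have neither an invariant measure nor a non-constant eigenfunction.

The following three questions ask how far the analogy goes.
\\ \quad {\bf (Q1)}
Which factors of type III$_0$ are isomorphic to their tensor square?
Must the flow of weights be a rotation of a compact group?
\\ \quad {\bf (Q2)}
Is every infinitely divisible injective factor of type III
an infinite tensor product of $2\times2$ matrix algebras?
\\ \quad {\bf (Q3)}
Is every infinitely divisible ergodic flow a Poisson flow?

Question {\bf (Q1)} comes from the 1985 paper of Giordano and Skandalis \cite{GS}.
They proved that the flow is a rotation
under the additional hypothesis that the flip of $M\otimes M$ is approximately inner.
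We prove this with no additional hypothesis (Corollary \ref{cor: square}).
For injective factors the condition is also sufficient,
so that we obtain a complete list (Corollary \ref{cor: list}).
The converses of the implications in {\bf (Q2)} and {\bf (Q3)} are known to hold,
and Berendschot and Vaes \cite{BV} have suggested that {\bf (Q3)} may have a positive answer.
We answer both questions in the negative (Theorem \ref{thm: roots}).

Section \ref{sec: main} fixes the terminology and contains the statements.
Section \ref{sec: dens} contains two lemmas on densities.
In Section \ref{sec: tail} we relate tail flows to stochastic equations on compact groups.
The theorems are proved in Section \ref{sec: proofs}.

\section{Main results} \label{sec: main}

\subsection{Notations and terminology}

A {\em flow} is a measurable non-singular action $(t,x)\mapsto tx$
of $\bR$ on a standard probability space $(X,\mu)$.
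Only the class of $\mu$ matters.
We write $\|\cdot\|$ for the $L^1$-norm and for the total variation norm.
A {\em density} is a function $f\ge0$ with $\int f\,\d\mu=1$.
We denote by $P_tf$ the density of the image of $f\mu$ under $x\mapsto tx$.
The $P_t$ form a strongly continuous group of positive isometries of $L^1(\mu)$.
For a probability law $\kappa$ on $\bR$ and for $T>0$, we set
\begin{align*}
\kappa*f=\int P_tf\,\kappa(\d t),\qquad
D_Tf=\int_{-T}^TP_tf\,\d t .
\end{align*}
For a density $f$, we also set
\begin{align*}
a_f(t)=\int\min(f,P_tf)\,\d\mu=1-\tfrac12\|P_tf-f\| .
\end{align*}
The centered Gaussian law of variance $\sigma^2$ is denoted by $\gamma_\sigma$.

\begin{itemize}
\item
An ergodic flow $(Y,\nu)$ is a {\em quotient} of $(X,\mu)$
if there is a measurable map $\pi:X\to Y$ with $\pi_*\mu\ll\nu$
and $\pi(tx)=t\pi(x)$ a.e.\ for each $t$.
\item
The {\em joint flow} $X_1\otimes\cdots\otimes X_r$
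is the space of ergodic components of $X_1\times\cdots\times X_r$
under the group $\{(t_i)\in\bR^r:\sum t_i=0\}$,
with $\bR$ acting through any one coordinate.
An ergodic flow is {\em infinitely divisible} if, for every $L\ge2$,
it is isomorphic to $Y^{\otimes L}$ for some ergodic flow $Y$.
\item
The {\em translation flow} is the action of $\bR$ on itself.
\item
An ergodic flow has {\em pure point spectrum}
if it has an equivalent invariant probability measure
whose $L^2$-space is spanned by eigenfunctions.
By the Halmos--von Neumann theorem,
these are the rotation flows on the compact groups $\widehat\Lambda$,
where $\Lambda$ runs over the countable subgroups of $\bR$.
\item
A {\em walk} is a sequence $(\xi_k)_{k\ge1}$ of independent real random variables.
Its {\em tail flow} is the action of $\bR$, by translation of the starting point $t$,
on the tail $\sigma$-field of $(t+\xi_1+\cdots+\xi_n)_n$;
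see Subsection \ref{sec: schemes}.
A {\em Poisson flow} \cite{BV} is the tail flow of a walk
in which every $\xi_k$ has a compound Poisson law.
We call a walk {\em lazy} if $\bP(\xi_k=0)\ge1/2$ for all $k$,
and {\em non-negative} if $\xi_k\ge0$ for all $k$.
\item
A factor is {\em ITPFI} if it is an infinite tensor product of matrix algebras
with respect to a sequence of states.
It is {\em ITPFI$_2$} if all the matrix algebras can be taken to be $M_2(\bC)$.
\end{itemize}

\subsection{Basic facts}

We use the following five known results.

{\bf 1).}
The flow of weights of a factor is an ergodic flow.
It is the translation flow if and only if the factor is semifinite.
The flow of weights of a tensor product is the joint flow of the flows of weights
(Connes--Takesaki \cite{CT}).

{\bf 2).}
The flow of weights gives a bijection, up to isomorphism,
between the injective factors of type III
and the ergodic flows other than the translation flow
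(Connes \cite{C}, Krieger \cite{Kri}, Haagerup \cite{Ha}).
Type III$_0$ corresponds to the flows which are not transitive.
We write $M_\Lambda$ for the injective factor whose flow is $\widehat\Lambda$.
By {\bf 1)}, an injective factor of type III is infinitely divisible
if and only if its flow is.

{\bf 3).}
An injective factor of type III is ITPFI if and only if
its flow is the tail flow of a walk (Connes--Woods \cite{CW1,CW2}).
For a product of states on $M_2(\bC)$ with eigenvalues $1-p_k\ge p_k$,
one may take $\xi_k=\log((1-p_k)/p_k)$ with probability $p_k$, and $\xi_k=0$ otherwise.
Thus the flow of an ITPFI$_2$ factor is the tail flow of a non-negative lazy walk.
(This fixes our orientation of the flow of weights.
For the opposite convention, time should be reversed in Subsection \ref{sec: C}.)
The injective factors of type III$_\lambda$, $0<\lambda\le1$, are ITPFI$_2$.

{\bf 4).}
If $X$ is the translation flow or has pure point spectrum, then $X\otimes X\cong X$.
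The isomorphism is induced by the addition of the underlying group; see \cite{GS}.

{\bf 5).}
An ergodic flow other than the translation flow is conservative,
and it satisfies the ratio ergodic theorem.
That is, for densities $f$ and $g$ with $g>0$,
\begin{align}
D_Tg\to\infty
\quad\text{and}\quad
\frac{D_Tf}{D_Tg}\to1
\qquad\text{a.e.\ as $T\to\infty$} .
\label{eq: ratio}
\end{align}
See \cite{Kre}, and \cite{AC} for continuous time.
The two-sided form \eqref{eq: ratio} follows from the one-sided form
for the flow and for its reverse.

\subsection{Tensor squares}

Our first theorem identifies the idempotents for the joint flow.

\begin{Thm} \label{thm: square}
For an ergodic flow $X$, the following statements are equivalent:
\\ \quad {\rm (i)} $X\otimes X\cong X$;
\\ \quad {\rm (ii)} $X$ is a quotient of $X^{\otimes r}$ for some $r\ge2$;
\\ \quad {\rm (iii)} $X$ is the translation flow or has pure point spectrum.
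\end{Thm}

The proof occupies Subsections \ref{sec: conv}--\ref{sec: end}.
The next two corollaries answer {\bf (Q1)}.
The first one assumes neither injectivity nor any property of the flip;
compare \cite[Thm.2.1]{GS}.

\begin{Cor} \label{cor: square}
Let $M$ be a factor of type {\rm III}.
If $M\otimes M\cong M$, then the flow of weights of $M$ has pure point spectrum.
More generally, if $M^{\otimes a}\cong M^{\otimes b}$ with $1\le a<b$,
then the flow of weights of $M^{\otimes a}$ has pure point spectrum.
\end{Cor}

\begin{proof}
By induction, $M^{\otimes a}\cong M^{\otimes(a+k(b-a))}$ for all $k\ge0$.
Taking $k=a$, we find that $N=M^{\otimes a}$ is isomorphic to $N^{\otimes r}$
with $r=1+b-a$.
Since $N$ is of type III, fact {\bf 1)} and Theorem \ref{thm: square} give the claim.
\end{proof}

\begin{Cor} \label{cor: list}
Let $R$ be the injective factor of type {\rm II}$_1$.
The injective factors isomorphic to their tensor squares are exactly
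\begin{align*}
\bC,\qquad B(\ell^2),\qquad R,\qquad R\otimes B(\ell^2),\qquad M_\Lambda ,
\end{align*}
where $\Lambda$ runs over the countable subgroups of $\bR$.
\end{Cor}

\begin{proof}
In type III, combine Corollary \ref{cor: square} with facts {\bf 1)}, {\bf 2)} and {\bf 4)}.
The semifinite case follows from the classification in \cite{C}.
\end{proof}

\subsection{Tensor roots}

Flows of ITPFI$_2$ factors are Poisson flows,
and Poisson flows are infinitely divisible; see \cite{BV}.
For an injective factor of type III, therefore,
each of the following properties implies the next:
it is ITPFI$_2$;
its flow is a Poisson flow;
it is ITPFI and infinitely divisible;
it is infinitely divisible.
None of these implications can be reversed,
which answers {\bf (Q2)} and {\bf (Q3)}.

\begin{Thm} \label{thm: roots}
There exist infinitely divisible injective factors $M_1,M_2,M_3$ of type {\rm III}$_0$
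with the following properties:
\\ \quad {\rm (A)} $M_1$ is not ITPFI;
\\ \quad {\rm (B)} $M_2$ is ITPFI, but its flow of weights is not a Poisson flow;
\\ \quad {\rm (C)} the flow of weights of $M_3$ is a Poisson flow, but $M_3$ is not ITPFI$_2$.
\end{Thm}

The three examples are constructed in Subsections \ref{sec: A}--\ref{sec: C}.

\section{Two lemmas on densities} \label{sec: dens}

In this section $(X,\mu)$ is an ergodic flow.
The first lemma is a standard form of ergodicity.

\begin{Lem} \label{lem: smooth}
For any densities $f$ and $g$, we have $\|\gamma_\sigma*(f-g)\|\to0$ as $\sigma\to\infty$.
\end{Lem}

\begin{proof}
A bounded function which annihilates every $h-P_th$, with $h\in L^1(\mu)$ and $t\in\bR$,
is invariant and hence constant.
By the Hahn--Banach theorem, the functions $h-P_th$ span
a dense subspace of the space of functions of integral zero.
It remains to note that
$\|\gamma_\sigma*(h-P_th)\|\le\|\gamma_\sigma-\gamma_\sigma*\delta_t\|\,\|h\|\to0$.
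\end{proof}

The second lemma says that a fixed proportion of $D_Te$ usually comes from
the times $t$ at which $P_te\le e$.
Its proof is a mass transport argument.

\begin{Lem} \label{lem: transport}
Let $e$ be a strictly positive density, and let $T,\theta>0$. Set
\begin{align}
g_t=(P_te)\,1_{\{P_te\le e\}},\qquad B_T=\int_{-T}^Tg_t\,\d t .
\label{eq: B}
\end{align}
Then the set $A=\{B_T\le\theta D_Te\}$ satisfies $\int_Ae\,\d\mu\le3\theta$.
\end{Lem}

\begin{proof}
We take jointly measurable versions and put $w_x(s)=P_{-s}e(x)$.
For $h\in L^1(\mu)$ we have $P_{-s}h(x)=h(sx)P_{-s}1(x)$.
Therefore, for almost every $(x,s)$, the condition $sx\in A$ reads
\begin{align*}
\int_{s-T}^{s+T}w_x(u)1_{\{w_x(u)\le w_x(s)\}}\,\d u
\le\theta\int_{s-T}^{s+T}w_x(u)\,\d u .
\end{align*}
When $0\le s\le T$, this implies
\begin{align}
\int_0^Tw_x(u)1_{\{w_x(u)\le w_x(s)\}}\,\d u
\le\theta\int_{-T}^{2T}w_x(u)\,\d u .
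\label{eq: sublevel}
\end{align}
Let $J_x$ be the set of $s\in[0,T]$ satisfying \eqref{eq: sublevel}.
If it is non-empty, it is the union of an increasing sequence of sets
$\{u\in[0,T]:w_x(u)\le w_x(s_k)\}$ with $s_k\in J_x$.
So $\int_{J_x}w_x$ is at most the right side of \eqref{eq: sublevel}.
Integration in $x$ gives
\begin{align*}
T\int_Ae\,\d\mu
=\int_X\int_0^T1_A(sx)w_x(s)\,\d s\,\mu(\d x)
\le3\theta T ,
\end{align*}
as required.
\end{proof}

\section{Tail flows and stochastic equations} \label{sec: tail}

This section is needed only for Theorem \ref{thm: roots}.

\subsection{General lemmas} \label{sec: schemes}

Tail flows of walks, and of more general Markov chains,
were studied by Connes and Woods \cite{CW2}.
The following setting is enough for us.
A {\em scheme} consists of independent random variables $V_1,V_2,\ldots$
with values in standard Borel spaces,
together with real random variables $\xi_k=\xi_k(V_k,V_{k+1})$.
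A walk is the case $\xi_k=V_k$.
Let $t$ be independent of $(V_k)$, with a law equivalent to Lebesgue measure. Set
\begin{align*}
S_n=\xi_1+\cdots+\xi_n,\qquad
\cT_n=\sigma(t+S_n,V_{n+1},V_{n+2},\ldots),\qquad
\cT=\bigcap_n\cT_n .
\end{align*}
All $\sigma$-fields are taken modulo null sets.
The {\em tail flow} is the point realization
of the action of $\bR$ on $L^\infty(\cT)$ by translation of $t$.
Its elementary properties are as follows; for walks, see also \cite{BV,CW2}.

\begin{Lem} \label{lem: scheme}
{\rm (i)} A translation invariant $\cT_n$-measurable function is a function of $(V_k)_{k>n}$.
In particular, the tail flow is ergodic.
\\ {\rm (ii)} Up to isomorphism, the tail flow depends only on $(V_k,\xi_k)_{k>n}$,
for any given $n$.
\\ {\rm (iii)} For two independent schemes,
the tail flow of their sum $((V_k,V'_k),\xi_k+\xi'_k)$
is the joint flow of their tail flows.
\\ {\rm (iv)} If each $\xi_k$ depends only on $V_k$,
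the tail flow is that of the walk $(\xi_k)$.
\end{Lem}

\begin{proof}
The law of $(t+S_n,(V_k)_{k>n})$ is equivalent to the product
of Lebesgue measure and the law of $(V_k)_{k>n}$.
Together with Kolmogorov's 0-1 law, this gives (i) and (ii).

For (iii), independence and reverse martingale convergence give
$\bigcap_n(\cT_n\vee\cT'_n)=\cT\vee\cT'$.
The $\cT_n\vee\cT'_n$-measurable functions invariant under all maps $(t,t')\mapsto(t+s,t'-s)$
are exactly the functions of $t+t'+S_n+S'_n$ and $(V_k,V'_k)_{k>n}$.
We then intersect over $n$.

For (iv), let $F\in L^\infty(\cT)$.
Then $\bE[F\mid t,V_1,\ldots,V_n]$ is a function of $t+S_n$, and it converges a.s.\ to $F$.
\end{proof}

\subsection{Strong solutions on compact groups}

Let $G$ be a compact metrizable abelian group, let $(X_n)$ be a walk,
and let $\theta_n$ be a $G$-valued function of $X_n$.
A {\em strong solution} of the equation
\begin{align}
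\zeta_{n-1}=\theta_n+\zeta_n,\qquad n\ge1,
\label{eq: SE}
\end{align}
is a $G$-valued solution in which each $\zeta_n$ is a function of $(X_k)_{k>n}$.
Using the theorem of Csisz\'ar \cite{Csi}, Hirayama and Yano \cite[Cor.2.6]{HY}
characterized the existence of strong solutions
by the convergence of the sums of the noise after deterministic centering.
We need only the following weak form of this fact, which we prove directly.

\begin{Lem} \label{lem: strong}
Let $(\zeta_n)$ be a strong solution of \eqref{eq: SE}, and let $\chi$ be a character of $G$.
\\ {\rm (i)} There are constants $\alpha_n\in G$ such that $\zeta_n-\alpha_n\to0$ in probability.
\\ {\rm (ii)} We have $\sum_n(1-|\bE\chi(\theta_n)|)<\infty$.
\\ {\rm (iii)} If $\bP(\theta_n=0)\ge1/2$ for all $n$,
then $\sum_n\bE[1-\mathop{\rm Re}\chi(\theta_n)]<\infty$.
\end{Lem}

\begin{proof}
Let $d$ be an invariant metric on $G$.
Choose functions $\beta_n$ of $X_1,\ldots,X_n$ with $\bE\,d(\zeta_0,\beta_n)\to0$.
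Then $\bE\,d(\zeta_n,\beta_n-\theta_1-\cdots-\theta_n)\to0$.
The two arguments of $d$ are independent, so Fubini's theorem gives (i).

By (i), there is $n$ with $\bE\chi(\zeta_n)\ne0$.
By independence, $\prod_{k=n+1}^N|\bE\chi(\theta_k)|\ge|\bE\chi(\zeta_n)|$ for all $N>n$.
This gives (ii).
For (iii), let $\theta'_n$ be an independent copy of $\theta_n$. Then
\begin{align*}
1-|\bE\chi(\theta_n)|^2
=\bE[1-\mathop{\rm Re}\chi(\theta_n-\theta'_n)]
\ge\tfrac12\bE[1-\mathop{\rm Re}\chi(\theta_n)] ,
\end{align*}
and (ii) applies.
\end{proof}

\subsection{Schemes over an odometer} \label{sec: odometer}

Let $b_k\ge2$ be integers, and put $q_0=1$, $q_k=b_1\cdots b_k$
and $K=\varprojlim\bZ/q_k\bZ$.
Every $x\in K$ has a unique expansion
$x=\sum_{k\ge1}d_k(x)q_{k-1}$ with digits $0\le d_k(x)<b_k$.
We shall use the following observation on carries:
\begin{align}
\begin{split}
&\text{if $1\le d_k(x)\le b_k-2$ for all large $k$ and $z\in\bZ$,}\\
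&\text{then $d_k(x+z)=d_k(x)$ for all large $k$.}
\end{split}
\label{eq: carry}
\end{align}
Consider a scheme with $\xi_k\in q_{k-1}\bZ$ for all $k$.
Let $\rho$ be the law of $\psi=\sum_k\xi_k\in K$, and set
\begin{align*}
\bar\rho=\sum_{z\in\bZ}2^{-|z|}\,\delta_z*\rho .
\end{align*}

\begin{Lem} \label{lem: reduction}
Suppose that the tail flow of this scheme is a quotient of the tail flow of a walk $(X_n)$.
Then there are integer-valued functions $Y_n$ of $X_n$,
and a strong solution in $K$ of
\begin{align*}
\eta_{n-1}=Y_n+\eta_n,\qquad n\ge1,
\end{align*}
such that the law of $\eta_0$ is absolutely continuous with respect to $\bar\rho$.
If the walk is lazy, we may take for $Y_n$ an integer nearest to $X_n$.
\end{Lem}

\begin{proof}
Let $\Sigma=(\bR\times K)/\{(z,-z):z\in\bZ\}$.
This is a compact group containing $K$.
Write $j:\bR\to\Sigma$ for the natural homomorphism.
There is a character $\chi$ of $\Sigma$ with kernel $K$ and $\chi(j(s))=e^{2\pi is}$.

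The variable $j(t)+\psi=j(t+S_n)+\sum_{k>n}\xi_k$ is tail measurable and equivariant.
Composing it with the quotient map, we obtain
an equivariant tail measurable variable $\Phi$ for the walk $(X_n)$.
Its law is absolutely continuous with respect to that of $j(t)+\psi$.
By Lemma \ref{lem: scheme} (i), the variables
\begin{align*}
\zeta_n=\Phi-j(t+X_1+\cdots+X_n)
\end{align*}
form a strong solution of $\zeta_{n-1}=j(X_n)+\zeta_n$.

By Lemma \ref{lem: strong} (ii), there are real constants $c_n$ with
$\sum_n\bE[1-\cos2\pi(X_n-c_n)]<\infty$.
By (iii) of that lemma, we may take $c_n=0$ if the walk is lazy.
Write $X_n-c_n=Y_n+Z_n$ with $Y_n\in\bZ$ and $-1/2\le Z_n<1/2$.
Then $\sum_n\bE Z_n^2<\infty$, so $W_n=\sum_{k>n}(Z_k-\bE Z_k)$ converges a.s.
The variables
\begin{align*}
\zeta'_n=\zeta_n-j(W_n)+j\Big(\sum_{k\le n}(c_k+\bE Z_k)\Big)
\end{align*}
form a strong solution of $\zeta'_{n-1}=j(Y_n)+\zeta'_n$.
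Now $\chi(\zeta'_n)$ does not depend on $n$.
By the 0-1 law it equals a constant $\chi(j(s))$.
We put $\eta_n=\zeta'_n-j(s)\in K$.

Finally, let $\bar\rho(B)=0$, so that $\rho(B+\bZ)=0$.
For $u\in\bR$ and $x\in K$, the point $j(u)+x$ lies in $j(\bR)+B$
if and only if $x\in B+\bZ$.
Thus $j(t)+\psi$, and hence also $\Phi=j(t+W_0+s)+\eta_0$, lies outside $j(\bR)+B$ a.s.
It follows that $\bP(\eta_0\in B)=0$.
\end{proof}

For a lazy walk, the law of $\eta_0$ has a recurrence property.
We obtain it by inserting one jump, as in Mecke's formula for Poisson processes.

\begin{Lem} \label{lem: jump}
In Lemma \ref{lem: reduction}, suppose that the walk is lazy,
that $Y_n$ is nearest to $X_n$, and that $\rho$ has no atoms.
Let $G\subset K$ be a Borel set with $\bP(\eta_0\in G)\ge0.99$.
Then there are integers $y$ with $|y|$ arbitrarily large such that
\begin{align}
\bP(\eta_0\in G,\ \eta_0+y\in G)\ge2/5 .
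\label{eq: jump}
\end{align}
If the walk is also non-negative, these integers can be taken positive.
\end{Lem}

\begin{proof}
Fix $Q\ge1$ and put $p_n=\bP(|Y_n|>Q)$. We claim that $\sum_np_n=\infty$.
Choose $k$ with $q_k>Q$.
Lemma \ref{lem: strong} (iii), applied to the character $x\mapsto e^{2\pi ix/q_k}$,
gives $\sum_n\bP(0<|Y_n|\le Q)<\infty$.
If $\sum_np_n$ were finite, then a.s.\ $Y_n=0$ for all large $n$.
The sequence $\eta_n$ would then be eventually constant,
with a limit which is deterministic by the 0-1 law.
So $\eta_0$ would lie in a fixed countable set.
This is impossible, because $\bar\rho$ has no atoms.

Choose $N$ with $\lambda=\sum_{n\le N}p_n\ge1$,
and let $J$ be the number of $n\le N$ with $|Y_n|>Q$.
Then $\bE J^2\le\lambda+\lambda^2\le2\lambda^2$.
The variable $\eta_0-Y_n=Y_1+\cdots+Y_{n-1}+\eta_n$ is independent of $Y_n$. Hence
\begin{align*}
\sum_{n\le N}\sum_{|y|>Q}\bP(Y_n=y)\,\bP(\eta_0-Y_n+y\notin G)
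=\bE[J1_{\{\eta_0\notin G\}}]\le\lambda\sqrt{0.02} .
\end{align*}
So there are $n$ and $y$ with $|y|>Q$, $\bP(Y_n=y)>0$
and $\bP(\eta_0-Y_n+y\in G)\ge0.85$.
Restricting to the event $\{Y_n=0\}$, we get $\bP(\eta_0+y\in G)\ge0.425$,
and \eqref{eq: jump} follows.
If $X_n\ge0$, then $Y_n\ge0$ and so $y>0$.
\end{proof}

\section{Proofs of main theorems} \label{sec: proofs}

We begin with Theorem \ref{thm: square}.
There, (i) trivially implies (ii), and (iii) implies (i) by fact {\bf 4)}.
In Subsections \ref{sec: conv}--\ref{sec: end} we assume (ii) and prove (iii).
The argument splits according to whether the overlaps $a_f(t)$ vanish at infinity.

\subsection{Convolution of densities} \label{sec: conv}

By (ii), for $n=r$ there is a measurable map $m_n:X^n\to X$
with $(m_n)_*\mu^{\otimes n}\ll\mu$ and
\begin{align}
m_n(t_1x_1,\ldots,t_nx_n)=(t_1+\cdots+t_n)\,m_n(x_1,\ldots,x_n)\quad\text{a.e.}
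\label{eq: m}
\end{align}
for all $t_1,\ldots,t_n$.
Substituting $m_r$ into itself, we obtain such a map for every $n=1+k(r-1)$, $k\ge1$.
Until the end of Subsection \ref{sec: end}, the letter $n$ denotes an integer of this form.
No associativity or commutativity of these maps will be needed.

Taking images of measures under $m_n$ defines
a positive linear map $\Pi_n:L^1(\mu^{\otimes n})\to L^1(\mu)$ which preserves integrals.
If $P^i_t$ denotes $P_t$ acting in the $i$-th variable, then \eqref{eq: m} gives
\begin{align}
\Pi_nP^i_t=P_t\Pi_n,\qquad1\le i\le n .
\label{eq: intertwine}
\end{align}
For a density $f$, put $f^{(n)}=\Pi_n(f^{\otimes n})$.
By \eqref{eq: intertwine}, we have $(\gamma_\sigma*f)^{(n)}=\gamma_{\sigma\sqrt n}*f^{(n)}$.
Thus Lemma \ref{lem: smooth} yields, for fixed $n$,
\begin{align}
\big\|(\gamma_\sigma*f)^{(n)}-\gamma_{\sigma\sqrt n}*f\big\|\to0
\qquad\text{as $\sigma\to\infty$} .
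\label{eq: scaling}
\end{align}

The next lemma uses the Bernoulli decomposition familiar from Mineka's coupling \cite{Mi}.

\begin{Lem} \label{lem: Mineka}
If $f$ is a density and $a_f(t)>0$, then
$\|P_tf^{(n)}-f^{(n)}\|\le2/\sqrt{n\,a_f(t)}$.
\end{Lem}

\begin{proof}
Put $a=a_f(t)$, $\beta=(\delta_0+\delta_t)/2$ and $g=\min(f,P_{-t}f)/a$.
Then $g$ is a density and $a\,\beta*g\le f$.
So $f=a\,\beta*g+(1-a)g'$ for some density $g'$.
Expanding $f^{\otimes n}$ and using \eqref{eq: intertwine}, we obtain
\begin{align*}
f^{(n)}=\sum_{k=0}^n\binom nka^k(1-a)^{n-k}\,\beta^{*k}*h_k
\end{align*}
with densities $h_k$.
The unimodality of the binomial coefficients gives
\begin{align*}
\|\delta_t*\beta^{*k}-\beta^{*k}\|
\le2^{1-k}\binom k{\lfloor k/2\rfloor}\le\frac2{\sqrt{k+1}} .
\end{align*}
If $N$ is binomial with parameters $n$ and $a$, then $\bE[1/(N+1)]\le1/(na)$.
The claim follows from the Cauchy--Schwarz inequality.
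\end{proof}

\subsection{The case of non-vanishing overlaps}

\begin{Lem} \label{lem: positive}
Suppose that $\limsup_{|t|\to\infty}a_f(t)>0$ for some density $f$.
Then $X$ has an invariant probability measure equivalent to $\mu$.
\end{Lem}

\begin{proof}
Write $F_\sigma=\gamma_\sigma*f$.
Since $a_f$ is even, there are $\delta>0$ and $t_j\to+\infty$ with $a_f(t_j)\ge\delta$.
By Lemma \ref{lem: Mineka}, for every $n$,
\begin{align*}
\varepsilon_j:=\|P_{t_j}F_{t_j}-F_{t_j}\|
\le\frac2{\sqrt{n\delta}}+2\|\gamma_{t_j}*(f^{(n)}-f)\| .
\end{align*}
Letting first $j$ and then $n$ tend to infinity,
we deduce from Lemma \ref{lem: smooth} that $\varepsilon_j\to0$.

We next show that, for each fixed $n$,
\begin{align}
\liminf_{\sigma\to\infty}\|F_{\sigma\sqrt n}-F_\sigma\|=0 .
\label{eq: liminf}
\end{align}
Let $Z$ be a standard Gaussian variable.
For $c>0$, let $w(c)$ be the norm of the difference between
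the law of the fractional part of $cZ$ and the uniform law on $[0,1]$.
Then $w(c)\to0$ as $c\to\infty$.
Let $u_j$ be the uniform law on $[0,t_j]$.
We split $cZ$ into its integer and fractional parts,
and use $\|P_{kt_j}F_{t_j}-F_{t_j}\|\le|k|\varepsilon_j$ for $k\in\bZ$. This gives
\begin{align*}
\|\gamma_{ct_j}*F_{t_j}-u_j*F_{t_j}\|\le(c+1)\varepsilon_j+w(c) .
\end{align*}
For $L>1$, apply this with $c=\sqrt{L^2-1}$ and with $c=\sqrt{nL^2-1}$. We obtain
\begin{align*}
\limsup_{j\to\infty}\|F_{Lt_j\sqrt n}-F_{Lt_j}\|
\le w(\sqrt{L^2-1})+w(\sqrt{nL^2-1}) .
\end{align*}
Since $L$ is arbitrary, \eqref{eq: liminf} follows.

Now fix $n\ge128$.
By \eqref{eq: scaling} and \eqref{eq: liminf},
there is $\sigma$ such that $e=F_\sigma$ satisfies $\|e^{(n)}-e\|\le1/8$.
Put $\Delta(t)=\|P_te-e\|$.
If $\Delta(t)\le1$, then $a_e(t)\ge1/2$, and Lemma \ref{lem: Mineka} gives
\begin{align*}
\Delta(t)\le2\sqrt{2/n}+2\|e^{(n)}-e\|\le1/2 .
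\end{align*}
Thus $\Delta$ takes no value in $(1/2,1]$.
Since it is continuous and $\Delta(0)=0$, we have $\Delta(t)\le1/2$ for all $t$.

The vectors $\sqrt{P_te}$ form the orbit of the unit vector $\sqrt e$
under the Koopman representation on $L^2(\mu)$.
They satisfy $\|\sqrt{P_te}-\sqrt e\|_2^2\le\Delta(t)\le1/2$.
The element of least norm in their closed convex hull
is therefore invariant, non-negative and non-zero.
Its square defines a finite invariant measure,
which is equivalent to $\mu$ by ergodicity.
\end{proof}

\subsection{The case of vanishing overlaps}

Here we compare two rates.
The density $e^{(n)}$ can be covered by its own translates
about $n$ times more economically than $e$ can,
because the $n$ variables contribute almost disjointly.
On the other hand, \eqref{eq: scaling} allows only a gain of order $\sqrt n$.

\begin{Lem} \label{lem: zero}
Suppose that $a_f(t)\to0$ as $|t|\to\infty$ for every density $f$.
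Then $X$ is the translation flow.
\end{Lem}

\begin{proof}
Suppose not, so that \eqref{eq: ratio} holds.
Fix $n$ with $\sqrt n\ge400$.
By \eqref{eq: scaling}, we can fix $\sigma$ so that
the strictly positive density $e=\gamma_\sigma*1$ satisfies
$\sqrt n\,\|e^{(n)}-\gamma_{\sigma\sqrt n}*1\|\le1/10$.
Since $\gamma_\sigma\le\sqrt n\,\gamma_{\sigma\sqrt n}$ as measures on $\bR$, we have
\begin{align}
e\le\sqrt n\,e^{(n)}+R_0,\qquad\|R_0\|\le1/10 .
\label{eq: R0}
\end{align}
Here and below, the $R_i$ are non-negative functions.
The objects $n$ and $e$ are now fixed, and $o(1)$ refers to $T\to\infty$.

{\it Step 1: covering $e$.}
Let $\lambda_T\in(0,\infty)$ be a median of $e/D_Te$ under the law $e\mu$.
Thus each of the sets $\{e\le\lambda_TD_Te\}$ and $\{e\ge\lambda_TD_Te\}$
has $e\mu$-measure at least $1/2$.
By \eqref{eq: ratio}, $\lambda_T\to0$.
Let $g_t$ and $B_T$ be as in \eqref{eq: B}, and put
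\begin{align*}
\ell=12\lambda_T,\qquad h=\min(e,\ell B_T) .
\end{align*}
Lemma \ref{lem: transport} with $\theta=1/12$ shows that
$\{e\le\ell B_T\}$ has $e\mu$-measure at least $1/4$.
Hence $1/4\le\int h\,\d\mu\le1$.

For $|t|\le T$, the function $g_th/(\ell B_T)$, taken to be $0$ where $B_T=0$,
lies between $0$ and $g_t\le P_te$.
We may therefore write it as $P_t(v_te)$ with $0\le v_t\le1$. Then
\begin{align}
\ell\int_{-T}^TP_t(v_te)\,\d t=h .
\label{eq: cover}
\end{align}
Put $p_t=\int v_te\,\d\mu$.
We have $p_t\le\int g_t\,\d\mu\le a_e(t)$ and $\ell\int_{-T}^Tp_t\,\d t\le1$.
For any $t_0>0$ it follows that
$\ell\int_{-T}^Tp_t^2\,\d t\le2t_0\ell+\sup_{|t|>t_0}a_e(t)$.
Since $\ell\to0$ and $a_e$ vanishes at infinity, we get
\begin{align}
\ell\int_{-T}^Tp_t^2\,\d t=o(1) .
\label{eq: second}
\end{align}

{\it Step 2: covering $e^{(n)}$.}
Put $E=e^{\otimes n}$, and define on $X^n$
\begin{align*}
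c_{t,i}(x)=v_t(x_i)\prod_{j<i}(1-v_t(x_j)),\qquad1\le i\le n .
\end{align*}
Then $\sum_ic_{t,i}\le1$. So \eqref{eq: intertwine} gives
\begin{align}
P_te^{(n)}\ge\sum_{i=1}^nP_t\Pi_n(c_{t,i}E)=\Pi_n\sum_{i=1}^nP^i_t(c_{t,i}E) .
\label{eq: split}
\end{align}
The function $(v_t(x_i)-c_{t,i})E$ is non-negative and has integral at most $np_t^2$.
We replace $c_{t,i}$ by $v_t(x_i)$ in \eqref{eq: split},
and integrate over $[-T,T]$ with respect to $\ell\,\d t$.
By \eqref{eq: cover} and \eqref{eq: second}, the result is
\begin{align*}
\ell\,D_Te^{(n)}\ge\Pi_n(SE)-R_1,\qquad\|R_1\|=o(1),
\end{align*}
where $S(x)=\sum_{i=1}^n(h/e)(x_i)$.
Under the law $E\mu^{\otimes n}$, the function $S$ is a sum of $n$ independent variables
with values in $[0,1]$ and means at least $1/4$.
By Chebyshev's inequality, $\{S<n/8\}$ has probability at most $16/n$.
Since $E\le(8/n)SE+1_{\{S<n/8\}}E$, we obtain
\begin{align}
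e^{(n)}\le\frac{96}n\,\lambda_TD_Te^{(n)}+R_2,\qquad\|R_2\|\le\frac{16}n+o(1) .
\label{eq: R2}
\end{align}

{\it Step 3: comparison.}
By \eqref{eq: ratio}, the integral of $e^{(n)}$ over $\{D_Te^{(n)}>2D_Te\}$ is $o(1)$.
Combining this with \eqref{eq: R0} and \eqref{eq: R2}, we find
\begin{align*}
e\le\frac{192}{\sqrt n}\,\lambda_TD_Te+R_3,\qquad
\|R_3\|\le\frac{16}{\sqrt n}+\frac1{10}+o(1)\le0.14+o(1) .
\end{align*}
As $192/\sqrt n\le1/2$, we have $R_3\ge e/2$ on the set $\{e\ge\lambda_TD_Te\}$.
This set has $e\mu$-measure at least $1/2$, so $\|R_3\|\ge1/4$.
For large $T$ this is a contradiction.
\end{proof}

\subsection{Pure point spectrum} \label{sec: end}

\noindent
{\it Proof of Theorem \ref{thm: square}.}
Assume (ii), and suppose that $X$ is not the translation flow.
By Lemmas \ref{lem: zero} and \ref{lem: positive}, we may take $\mu$ to be invariant.
Then $(m_r)_*\mu^{\otimes r}$ is invariant and absolutely continuous,
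so it equals $\mu$ by ergodicity.

Let $\tau$ be a finite measure in the maximal spectral type of $L^2(\mu)$.
Let $F\in L^2(\mu)$ have spectral measure $\tau_F$.
By \eqref{eq: m}, the spectral measure of $F\circ m_r$ for the action of $\bR^r$ on $X^r$
is the image of $\tau_F$ under the map $s\mapsto(s,\ldots,s)$.
It is also absolutely continuous with respect to $\tau^{\otimes r}$.
Since $r\ge2$, Fubini's theorem shows that
the restriction of $\tau^{\otimes r}$ to the diagonal is purely atomic.
Hence every $\tau_F$ is purely atomic, which proves (iii).
\qed

\subsection{A divisible flow which is not the tail flow of a walk} \label{sec: A}

We turn to Theorem \ref{thm: roots}, and use the notation of Subsection \ref{sec: odometer}.
Put
\begin{align*}
A_k=2^k(k!)^2,\qquad Q_k=2\cdot k!+1 .
\end{align*}
An {\em edge of level $k$} is a pair $(v,w)$ of integers
with $1\le v\le A_k$ and $1\le w\le A_{k+1}$.
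We call $v$ its {\em source} and $w$ its {\em target}.
Choose a bijection $c_k$ from these edges onto $\{Q_k^i:0\le i<A_kA_{k+1}\}$,
and put $b_k=Q_k^{A_kA_{k+1}}$.
A sum of at most $2\cdot k!$ values of $c_k$ is smaller than $b_k$,
and it determines the multiset of the edges involved.

Let $v_k^i$, for $k\ge1$ and $1\le i\le k!$, be independent,
with $v_k^i$ uniform on $\{1,\ldots,A_k\}$.
We define a scheme by
\begin{align*}
V_k=(v_k^i)_{i\le k!},\qquad
\xi_k=q_{k-1}\sum_{i=1}^{k!}c_k(v_k^i,v_{k+1}^i) ,
\end{align*}
and denote its tail flow by $\mathcal X_1$.

\begin{Lem} \label{lem: A}
The flow $\mathcal X_1$ is infinitely divisible,
and it is not a quotient of the tail flow of any walk.
\end{Lem}

\begin{proof}
Given $L$, discard the levels $k<L$ and sort the indices $i$ by their residues modulo $L$.
The remaining scheme is then a sum of $L$ independent copies of one scheme.
So $\mathcal X_1$ is infinitely divisible by Lemma \ref{lem: scheme}.

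If $x\in K$ and $d_k(x)$ is a sum of exactly $k!$ values of $c_k$,
let $E_k(x)$ be the corresponding multiset of edges.
Let $G_L$ be the set of $x$ such that, for all $k\ge L$,
the multiset $E_k(x)$ is defined and every target in $E_k(x)$ is a source in $E_{k+1}(x)$.
Let $H_L$ be the set of $(x,x')\in G_L\times G_L$ such that,
for all $k\ge L$, the multisets $E_k(x)$ and $E_k(x')$ have no source in common.
Both families increase with $L$.
We have $\rho(G_1)=1$.
Since $\sum_k(k!)^2/A_k<\infty$, the Borel--Cantelli lemma shows that
$\bigcup_LH_L$ has full measure for $\rho\otimes\rho$.
By \eqref{eq: carry}, the sets $\bigcup_LG_L$ and $\bigcup_LH_L$
have full measure for $\bar\rho$ and $\bar\rho\otimes\bar\rho$, respectively.

Suppose that $\mathcal X_1$ is a quotient of the tail flow of a walk.
Take $(Y_n,\eta_n)$ from Lemma \ref{lem: reduction},
and let $(Y'_n,\eta'_n)$ be an independent copy.
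Choose $L$ with $\bP((\eta_0,\eta'_0)\in H_L)>0.9$;
in particular $\bP(\eta_0\in G_L)>0.9$.
By Lemma \ref{lem: strong} (i), we can then choose $N$ such that
$\eta_N\equiv\eta'_N$ modulo $q_L$ with probability greater than $0.9$.
With $U=Y_1+\cdots+Y_N$ and $U'=Y'_1+\cdots+Y'_N$, put
\begin{align*}
x=U+\eta_N,\qquad x'=U'+\eta'_N,\qquad y=U+\eta'_N,\qquad y'=U'+\eta_N .
\end{align*}
Here $(x,x')=(\eta_0,\eta'_0)$, and both $y$ and $y'$ have the law of $\eta_0$.
So there is an outcome for which
\begin{align*}
(x,x')\in H_L,\qquad y,y'\in G_L,\qquad
y\equiv x\ \text{and}\ y'\equiv x'\pmod{q_L} .
\end{align*}
We fix such an outcome.
In the identity $x+x'=y+y'$ we may cancel the first $L$ digits of the four terms.
The remaining additions involve no carries. Therefore, as multisets,
\begin{align}
E_k(x)+E_k(x')=E_k(y)+E_k(y'),\qquad k>L .
\label{eq: multiset}
\end{align}

We claim that $E_k(x)$ and $E_k(y)$ share an edge for every $k\ge L$.
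This holds for $k=L$, because $d_L(x)=d_L(y)$.
Suppose that they share an edge of level $k$, with target $w$.
Then $w$ is a source in $E_{k+1}(x)$, and hence not in $E_{k+1}(x')$.
Also, $E_{k+1}(y)$ contains an edge with source $w$.
By \eqref{eq: multiset}, this edge belongs to $E_{k+1}(x)$, and the claim follows.

On the other hand, $y-x'=U-U'$ is an integer.
By \eqref{eq: carry}, $E_k(y)=E_k(x')$ for all large $k$.
So $E_k(x)$ and $E_k(x')$ share an edge for large $k$, contrary to $(x,x')\in H_L$.
\end{proof}

\subsection{A divisible walk whose tail flow is not Poisson} \label{sec: B}

Keep $A_k$ and $Q_k$ as above, but now put $b_k=Q_k^{A_k}$.
Let $C_k$ be the set of sums of exactly $k!$ terms, repetitions allowed,
from $\{Q_k^i:0\le i<A_k\}$.
Thus $C_k\subset[1,b_k/2)$.
Let $(\xi_k)$ be the walk in which $\xi_k/q_{k-1}$ is the sum of $k!$ such terms,
chosen independently and uniformly.
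We denote its tail flow by $\mathcal X_2$.

\begin{Lem} \label{lem: B}
The flow $\mathcal X_2$ is infinitely divisible,
and it is not a quotient of the tail flow of any lazy walk.
\end{Lem}

\begin{proof}
For $k\ge L$, the variable $\xi_k$ is a sum of $L$ independent identically distributed variables.
So the first assertion follows from Lemma \ref{lem: scheme}.

A given power $Q_k^i$ occurs in the sum $d_k(\psi)$ with probability at most $k!/A_k\le2^{-k}$.
In particular, $\rho$ has no atoms. Moreover,
\begin{align}
\bP(d_k(\psi)+s\in C_k)\le2^{-k}\qquad\text{for every integer $s\ne0$} .
\label{eq: sidon}
\end{align}
To see this, we may assume $s\in C_k-C_k$.
Then $s=\sum_is_iQ_k^i$ with $|s_i|\le k!$ and $\sum_is_i=0$,
and this expansion is unique.
Some $s_i$ is negative,
and $d_k(\psi)+s\in C_k$ forces the corresponding power $Q_k^i$ to occur in $d_k(\psi)$.

Let $G_L=\{x\in K:d_k(x)\in C_k\text{ for all }k\ge L\}$.
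We show that, for each $L$,
\begin{align}
\bar\rho\big(G_L\cap(G_L-y)\big)\to0\qquad\text{as $|y|\to\infty$ in $\bZ$} .
\label{eq: vanish}
\end{align}
If $x$ and $x+y$ lie in $G_L$, then by \eqref{eq: carry} we have a finite expansion
\begin{align*}
y=u+\sum_{k\ge L}y_kq_{k-1},\qquad|u|<q_{L-1},\qquad
y_k=d_k(x+y)-d_k(x) .
\end{align*}
Given $y$, there are at most two possible values of $u$.
Each of them determines all the $y_k$, because $|y_k|<b_k/2$.
For $|y|\ge q_{L-1}$, let $k$ be the largest index with $y_k\ne0$.
Then $q_k>|y|$ and $d_k(x)+y_k\in C_k$.
Hence \eqref{eq: sidon} proves \eqref{eq: vanish} with $\rho$ in place of $\bar\rho$.
For each integer $z$, the set $G_L-z$ is contained in some $G_{L'}$.
So the same holds for $\delta_z*\rho$, and therefore for $\bar\rho$.

Suppose that $\mathcal X_2$ is a quotient of the tail flow of a lazy walk,
and take $\eta_0$ from Lemma \ref{lem: reduction}.
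Since $\bigcup_LG_L$ has full $\bar\rho$-measure,
we have $\bP(\eta_0\in G_L)\ge0.99$ for some $L$.
By \eqref{eq: vanish} and absolute continuity,
$\bP(\eta_0\in G_L,\ \eta_0+y\in G_L)\to0$ as $|y|\to\infty$.
This contradicts Lemma \ref{lem: jump}.
\end{proof}

\subsection{A Poisson flow with negative jumps} \label{sec: C}

Now put $b_k=2^k$.
Let $N_k$ be independent Poisson variables with means $1/k$,
and let $\mathcal X_3$ be the tail flow of the walk $\xi_k=-N_kq_{k-1}$.
This is a Poisson flow, and it is infinitely divisible by Lemma \ref{lem: scheme}.

\begin{Lem} \label{lem: C}
The flow $\mathcal X_3$ is not a quotient of the tail flow of any non-negative lazy walk.
\end{Lem}

\begin{proof}
For $x\in K$, let $r_k(x)\in\{0,\ldots,q_k-1\}$ be the residue of $-x$ modulo $q_k$.
Put $T_k=\sum_{i\le k}N_iq_{i-1}$.
Since $\sum_k1/k=\infty$, we have $T_k\to\infty$ a.s.
Since $\bE T_k/q_k\le2^{1-k}$, we have $T_k/q_k\to0$ a.s.
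So for each integer $z$, almost surely,
\begin{align}
r_k(\psi+z)=T_k-z<q_k/4\qquad\text{for all large $k$} .
\label{eq: residue}
\end{align}
This has three consequences.
First, the value of $\psi$ determines all but finitely many of the $N_k$.
The largest atom of $N_k$ is $e^{-1/k}$, and $\prod_{k\ge L}e^{-1/k}=0$ for every $L$,
so $\rho$ has no atoms.
Second, the sets
\begin{align*}
G_L=\{x\in K:r_k(x)<q_k/4\text{ for all }k\ge L\}
\end{align*}
increase to a set of full $\bar\rho$-measure.
Third, since $\bP(N_k\ne0)\to0$, we have
\begin{align}
\bar\rho(r_k\ne r_{k-1})\to0\qquad\text{as $k\to\infty$} .
\label{eq: rare}
\end{align}

Suppose that the lemma is false. Take $\eta_0$ from Lemma \ref{lem: reduction},
and choose $L$ with $\bP(\eta_0\in G_L)\ge0.99$.
For a large positive integer $y$, define $k>L$ by $q_{k-1}/4\le y<q_k/4$.
Let $x$ and $x+y$ lie in $G_L$.
If $r_k(x)<y$, then $r_k(x+y)=q_k+r_k(x)-y>3q_k/4$, which is excluded. Hence
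\begin{align*}
r_k(x)\ge y\ge q_{k-1}/4>r_{k-1}(x) .
\end{align*}
By \eqref{eq: rare} and absolute continuity,
$\bP(\eta_0\in G_L,\ \eta_0+y\in G_L)\to0$ as $y\to+\infty$.
This contradicts Lemma \ref{lem: jump}.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm: roots}.}
By Lemmas \ref{lem: A}--\ref{lem: C},
none of the flows $\mathcal X_i$ is the tail flow of a non-negative lazy walk.
Every transitive flow is such a tail flow:
the translation flow comes from the zero walk, and the others are covered by fact {\bf 3)}.
So by fact {\bf 2)}, each $\mathcal X_i$ is the flow of weights
of an injective factor $M_i$ of type III$_0$,
and $M_i$ is infinitely divisible because $\mathcal X_i$ is.

Assertions (A) and (C) follow from fact {\bf 3)} and Lemmas \ref{lem: A} and \ref{lem: C}.
The factor $M_2$ is ITPFI by fact {\bf 3)}.
Finally, a compound Poisson variable is a finite sum of independent variables,
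each of which vanishes with probability at least $1/2$.
Subdividing the steps of a walk can only enlarge its tail $\sigma$-field.
Thus every Poisson flow is a quotient of the tail flow of a lazy walk,
and Lemma \ref{lem: B} gives (B).
\qed

\end{document}
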